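\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\D}{\mathcal D}
\newcommand{\ep}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Optimal Nonreciprocal Photon Blockade in an Asymmetric Cavity\\ from Weak Driving to Saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strong nonreciprocal photon blockade (PB) can be in an asymmetric Fabry-P\'erot cavity with one two-level atom and a control laser. For every coupling strength and every pair of unequal mirrors, one setting cancels both the forward two-photon amplitude and the backward one-photon amplitude. The ratio of the backward to the forward second-order correlation then reaches the order $g^8/(\kappa^2\Omega^6)$, where $g$ is the coupling, $\kappa$ the cavity decay rate and $\Omega$ the driving amplitude. It gains 30 dB per tenfold reduction of input power, compared with 10 dB for forward cancellation alone. It also gains 40 dB per decade of cooperativity, even when the forward emission is saturated. The transmitted fluxes differ by a factor of order $g^4/(\kappa\Omega)^2$. Both laws are optimal among all settings with detunings at most of order $g$ and a control field at most of order $\Omega$. The proofs use the full master equation, with quantum jumps and without a photon-number cutoff.
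\end{abstract}
\maketitle

\section{Introduction}
A useful single-photon source must be bright and must rarely emit two photons together. Photon blockade (PB) suppresses such pairs in a driven cavity, and its quality is measured by the correlation function $g^{(2)}(0)$. Conventional PB uses an anharmonic spectrum \cite{Imamoglu,Birnbaum}. Unconventional PB uses destructive interference between excitation pathways \cite{Liew,Bamba,Flayac}.

PB is nonreciprocal when the photon statistics depend on the direction of incidence. The effect was proposed for spinning resonators \cite{Huang} and later for asymmetric Fabry-P\'erot cavities \cite{Xia,Gao,Wu25}. A recent proposal with two atoms and a spinning resonator reaches a contrast of 65.7 dB in correlation and 17.3 dB in brightness \cite{TangDeng}. Our starting point is the scheme of Wu \emph{et al.} \cite{Wu26}, in which a control laser pumps one atom in an asymmetric cavity. They choose the control to cancel the forward two-photon amplitude, and find a nonreciprocal ratio above 30 dB over a broad range of detunings. Their analysis assumes weak driving and imposes no condition on the backward direction.

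Several ingredients of a stronger scheme are known separately. Cancelling a one-photon amplitude produces superbunching \cite{Casalengua,Goncalves}. Two-photon cancellation can be combined with a dressed-state resonance, for example by driving the emitter three times as strongly as the mode \cite{TangXu,Jin,Zhao}. At a two-photon zero, $g^{(2)}(0)$ is proportional to the photon number \cite{Flayac}. Abd-Rabbou and Qiao showed that one two-level emitter with fixed parameters cannot improve on this weak-driving law \cite{Qiao}. For a different system, with a three-body interaction, Lu and L\"u found that $g^{(2)}(0)$ falls as the inverse fourth power of the coupling at weak driving, with a fitted exponent between two and four at stronger driving \cite{Lu}.

In this paper we find the optimal scaling of the nonreciprocal ratio for the device of Ref.~\cite{Wu26}. The forward zero, the backward zero and the dressed-state resonance can all be made to coincide. We prove that the resulting suppression survives quantum jumps and saturation, and we prove matching bounds that no other setting in the operating range can exceed. Section~\ref{sec2} describes the model and relates the probability amplitudes to the exact steady state. Section~\ref{sec3} gives the control conditions, the bounds and their attainment, followed by a comparison with Ref.~\cite{Wu26}. Section~\ref{sec4} concludes.

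\section{The model and steady-state estimates}\label{sec2}
A two-level atom with lowering operator $\sigma$ couples to a cavity mode $a$. The mirrors have decay rates $\kappa_1<\kappa_2$, with $\kappa=\kappa_1+\kappa_2$, and the atom decays at rate $\gamma>0$. In the frame of the two lasers, which have the same frequency,
\begin{equation}
H=\Delta_ca^\dag a+\Delta_a\sigma^\dag\sigma+g(a\sigma^\dag+a^\dag\sigma)+V+V^\dag,\qquad V=\Omega a^\dag+E\sigma^\dag .
\end{equation}
The control field $E=\Omega_ce^{i\theta}$ is the same in both directions. An input flux $b_{\rm in}^2$ gives the forward and backward driving amplitudes
\begin{equation}
\Omega_f=\sqrt{\kappa_1}\,b_{\rm in},\qquad \Omega_b=r\Omega_f,\qquad r=r_0e^{i\varphi},\qquad r_0=\sqrt{\kappa_2/\kappa_1}>1 .
\end{equation}
The constant phase $\varphi$ is set by the optical path of the backward input. Reference~\cite{Wu26} takes $\varphi=0$, and we give results for that case as well.

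Let $n=\langle a^\dag a\rangle$ and $g^{(2)}=\langle a^{\dag2}a^2\rangle/n^2$. The nonreciprocal ratio $R$, its value $\eta$ in dB, and the ratio $I$ of transmitted fluxes are
\begin{equation}
R=\frac{g_b^{(2)}}{g_f^{(2)}},\qquad \eta=10\log_{10}R,\qquad I=\frac{\kappa_2n_f}{\kappa_1n_b}.
\end{equation}

We set $\kappa=1$ and write $x=\Omega_f$ and $\ep=x/g$. Fix $\gamma$, $r_0$ and any positive numbers $g_{\min}$, $x_{\max}$, $\ell$. The \emph{operating range} is
\begin{equation}
g\ge g_{\min},\qquad 0<x\le x_{\max},\qquad |\Delta_a|,|\Delta_c|\le\ell g,\qquad |E|\le\ell x. \label{range}
\end{equation}
The last condition is the assumption $\Omega_c\sim\Omega$ of Ref.~\cite{Wu26}. We do not assume that $x_{\max}$ is small. The symbols $\lesssim$ and $O(\cdot)$ hide constants that depend only on the five fixed numbers, and $\asymp$ means that both $\lesssim$ and $\gtrsim$ hold. In particular, $\ep\lesssim x\lesssim1$.

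Introduce the complex detunings $A=\Delta_a-i\gamma/2$ and $C=\Delta_c-i/2$. The master equation is
\begin{gather}
\dot\rho=-i(B\rho-\rho B^\dag)+\sum_LL\rho L^\dag,\qquad L\in\{a,\sqrt\gamma\,\sigma\},\label{master}\\
B=K+V+V^\dag,\qquad K=Ca^\dag a+A\sigma^\dag\sigma+g(a\sigma^\dag+a^\dag\sigma).\notag
\end{gather}
Put $\mu=\min(1,\gamma)$ and $v=|\Omega|+|E|$. The excitation number $N=a^\dag a+\sigma^\dag\sigma$ obeys $d\langle N\rangle/dt\le-\mu\langle N\rangle+2v\langle N\rangle^{1/2}$. It therefore stays bounded, and time averaging yields a steady state. Below, $\rho$ is any steady state.

For operators or bras $X,Y$, define
\begin{equation}
(X,Y)=\operatorname{Tr}(\rho X^\dag Y),\qquad \|X\|=(X,X)^{1/2}.
\end{equation}
Thus $n=\|a\|^2$ and $g^{(2)}=\|a^2\|^2/\|a\|^4$. Ordinary vector and operator norms are written $|\cdot|$, so that $\|TX\|\le|T|\,\|X\|$. Stationarity of $\langle X^\dag Y\rangle$ reads
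\begin{equation}
(X,YB)-(XB,Y)+i\sum_L(XL,YL)=0. \label{id}
\end{equation}
We use three consequences of this identity.

First, let $\Pi_k$ project onto $N=k$, and put $p_k=\|\Pi_k\|$. Taking $X=Y=\Pi_{<k}$ gives $\sum_L\|L\Pi_k\|^2=-2\im(\Pi_{k-1},V^\dag\Pi_k)$. The left side is at least $\mu kp_k^2$, and the right side is at most $2v\sqrt k\,p_{k-1}p_k$. Hence $p_k\le2vp_{k-1}/(\mu\sqrt k)$. For bounded $v$ and fixed $k,q$, it follows that
\begin{equation}
p_k\lesssim v^k,\qquad \sum_{j\ge k}j^qp_j^2\lesssim p_k^2. \label{ladder}
\end{equation}
This step involves only finitely many Fock states at a time. It shows that all moments of $N$ are finite, which justifies Eq.~(\ref{id}) for the unbounded operators used below.

Second, suppose that $XB=TX+Y$, where $(T-T^\dag)/2i\le-\mu/2$ on the range of $X$. Equation~(\ref{id}) gives $\mu\|X\|^2\le2\|X\|\|Y\|+\sum_L\|XL\|^2$, so
\begin{equation}
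\|X\|\lesssim\|Y\|+\sum_L\|XL\|. \label{stab}
\end{equation}

Third, polynomials $X,Y$ in $a$ and $\sigma$ commute with both jump operators. For them, with $\D X=[X,B]$, Eq.~(\ref{id}) becomes
\begin{equation}
(X,\D Y)=(\D X,Y),\qquad\langle\D Y\rangle=0. \label{sym}
\end{equation}
In terms of the unitary $S=1-2\sigma^\dag\sigma$,
\begin{align}
\D a^k&=k\,(Ca+g\sigma+\Omega)\,a^{k-1},\notag\\
\D(a^k\sigma)&=(A+kC)a^k\sigma+k\Omega a^{k-1}\sigma+S(ga+E)a^k. \label{eom}
\end{align}

We now connect the steady state to the usual weak-driving amplitudes \cite{Carmichael,Qiao}. Let $\ket0=\ket{0g}$, and let $K_k$ be the restriction of $K$ to $N=k$. In the basis $\ket{kg},\ket{k-1,e}$,
\begin{equation}
K_k=\begin{pmatrix}kC&\sqrt k\,g\\ \sqrt k\,g&A+(k-1)C\end{pmatrix},\qquad |K_k^{-1}|\le\frac2{\mu k}. \label{Kk}
\end{equation}
Define $\ket{\psi_1}=-K_1^{-1}V\ket0=\alpha\ket{1g}+\beta\ket{0e}$ and $\ket{\psi_2}=-K_2^{-1}V\ket{\psi_1}=\chi\ket{2g}/\sqrt2+\chi'\ket{1e}$. With the nonzero numbers $d_1=AC-g^2$ and $d_2=C(A+C)-g^2$,
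\begin{gather}
\alpha=\frac{gE-A\Omega}{d_1},\qquad\beta=\frac{g\Omega-CE}{d_1},\notag\\
\chi=\frac{[gE-(A+C)\Omega]^2-d_2\Omega^2}{d_1d_2},\qquad\chi'=-\frac{C\chi+\Omega\alpha}{g}. \label{amp}
\end{gather}
The deviations $X_k=\Pi_k-\ket{\psi_k}\bra0$ for $k=1,2$, with $X_0=0$, satisfy
\begin{align}
X_kB&=K_kX_k+VX_{k-1}+V^\dag\Pi_{k+1}-\ket{\psi_k}\bra0V^\dag\Pi_1,\notag\\
X_kL&=L\Pi_{k+1}-\ket{\psi_k}\bra0L\Pi_1. \label{dev}
\end{align}
Equations~(\ref{ladder}) and (\ref{stab}) give $\|X_1\|\lesssim v^2$, and then $\|X_2\|\lesssim v^3$. We have $a-\alpha=aX_1+a\Pi_{\ge2}-\alpha\Pi_{\ge1}$, with similar decompositions for $\sigma$, $a^2$ and $a\sigma$. Therefore
\begin{equation}
\|a-\alpha\|+\|\sigma-\beta\|\lesssim v^2,\qquad\|a^2-\chi\|+\|a\sigma-\chi'\|\lesssim v^3. \label{weak}
\end{equation}
The constants in Eqs.~(\ref{ladder}) and (\ref{weak}) depend only on $\gamma$ and an upper bound for $v$.

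\section{The optimal nonreciprocal photon blockade}\label{sec3}
A large ratio needs a small forward pair amplitude and a small backward photon number. We use the control laser for the second task and choose
\begin{equation}
E=\frac{A\Omega_b}{g}. \label{dark}
\end{equation}
With $s=r-1$, Eq.~(\ref{amp}) then gives
\begin{equation}
\alpha_b=0,\qquad\chi_b=-\frac{\Omega_b^2}{d_2},\qquad\alpha_f=\frac{sAx}{d_1},\qquad\chi_f=\frac{Mx^2}{d_1d_2}, \label{fb}
\end{equation}
where
\begin{equation}
M=s^2A^2-(2s+1)AC+g^2=(sA-C)^2-d_2. \label{M}
\end{equation}
The forward two-photon amplitude vanishes as well when $M=0$. Before evaluating this choice, we establish the limits that apply to every setting.

\begin{theorem}\label{t1}
Throughout the range (\ref{range}), in either direction,
\begin{equation}
\ep^4\lesssim n\lesssim x^2,\qquad\ep^4\lesssim n\,g^{(2)}\lesssim1. \label{limits}
\end{equation}
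Consequently $x^2/g^4\lesssim g^{(2)}\lesssim g^4/x^4$, and the ratios obey $R\lesssim g^8/x^6$ and $I\lesssim g^4/x^2$.
\end{theorem}

\begin{proof}
Put $h=\|a\|$, $y=\|a\sigma\|$ and $z=\|a^2\|$. Equation~(\ref{ladder}) gives $h\lesssim x$ and $z\lesssim p_2$. Every state with $N=2$ contains a photon, so $p_2\le h$. Thus $z\lesssim h$, which is the bound $ng^{(2)}\lesssim1$.

The mean values of $\D a$, $\D a^2$ and $\D(a\sigma)$ vanish. Since $|A|,|C|\lesssim g$, Eq.~(\ref{eom}) gives, respectively,
\[
\ep\lesssim|\langle\sigma\rangle|+h,\qquad|\langle a\sigma\rangle|\lesssim z+\ep h,\qquad\ep|\langle\sigma\rangle|\lesssim|\langle a\sigma\rangle|+z+\ep h.
\]
Together these imply
\begin{equation}
\ep^2\lesssim z+\ep h. \label{star}
\end{equation}
Using $z\lesssim h$, we obtain $n\gtrsim\ep^4$.

It remains to prove $z\gtrsim\ep^2h$. If $h\le c\ep$ for a sufficiently small constant $c$, Eq.~(\ref{star}) already gives $z\gtrsim\ep^2\gtrsim\ep^2h$. Assume therefore that $h>c\ep$.

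Equation~(\ref{eom}) now gives $g\|\sigma\|\lesssim\|\D a\|+gh$, and hence $\|\D\sigma\|\lesssim\|\D a\|+gh$. By Eq.~(\ref{sym}),
\[
\|\D a\|^2=(a,C\D a+g\D\sigma)\lesssim gh\,(\|\D a\|+gh).
\]
Thus $\|\D a\|\lesssim gh$ and $\|\sigma\|\lesssim h$. The identity $(a,\D a^2)=(\D a,a^2)$ reads
\[
2\Omega h^2=(\D a,a^2)-2C(a,a^2)-2g(a,a\sigma),
\]
so $\ep h\lesssim y+z$. It follows from Eq.~(\ref{eom}) that $\|\D(a\sigma)\|\lesssim g(y+z)$.

Finally, Eq.~(\ref{sym}) for the pair $a\sigma$, $a^2\sigma$ reads
\[
2\Omega y^2=(\D(a\sigma),a^2\sigma)-(A+2C)(a\sigma,a^2\sigma)-g(a\sigma,Sa^3)-E(a\sigma,Sa^2).
\]
Here $\|a^2\sigma\|\le z$. Also $(a\sigma,Sa^3)=(Sa^\dag a\sigma,a^2)$ and $\|a^\dag a\sigma\|^2=y^2+\|a^2\sigma\|^2$. Each term on the right is therefore $O(g(y+z)z)$, and so $\ep y^2\lesssim(y+z)z$. Since $\ep z^2\lesssim(y+z)z$ too, we conclude that $z\gtrsim\ep(y+z)\gtrsim\ep^2h$.
\end{proof}

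To reach these limits at large $g$, the forward beam should be resonant with a dressed state. Define $t>0$ by
\begin{equation}
r_0=1+2t^2,
\end{equation}
and consider the settings
\begin{equation}
\Delta_c=tg+O(1),\qquad\Delta_a=g/t+O(1),\qquad\varphi=O(1/g). \label{tune}
\end{equation}
To leading order, the one-excitation dressed states are
\begin{equation}
\ket-=\frac{\ket{1g}-t\ket{0e}}{\sqrt{1+t^2}},\qquad\ket+=\frac{t\ket{1g}+\ket{0e}}{\sqrt{1+t^2}} .
\end{equation}
The state $\ket-$ is resonant. The control (\ref{dark}) nearly decouples it from the backward beam, while the forward beam can saturate it. In the forward case, further excitation from $\ket-$ produces only $\ket{1e}$ at leading order, and this state contains no photon pair.

\begin{theorem}\label{t2}
Assume Eqs.~(\ref{dark}) and (\ref{tune}). There is a constant $g_0$ such that, for all $g\ge g_0$ and $0<x\le x_{\max}$,
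\begin{equation}
n_f\asymp x^2,\qquad g_f^{(2)}\lesssim\frac{x^2+|M/g|^2}{g^4},\qquad n_b\asymp\ep^4,\qquad g_b^{(2)}\asymp\ep^{-4}, \label{strong}
\end{equation}
and $|M/g|\lesssim1$. More precisely, with $\lambda=\bra-K\ket-$ and the forward matrix element $\Omega_-=\bra-V\ket0$,
\begin{equation}
n_f=\frac{1}{1+t^2}\,\frac{|\Omega_-|^2}{|\lambda|^2+2|\Omega_-|^2}\,[1+O(1/g)]. \label{bright}
\end{equation}
The constants may also depend on those in Eq.~(\ref{tune}).
\end{theorem}

\begin{proof}
\emph{Spectrum.} The matrix $K_1$ has eigenvalues $\lambda_-=O(1)$ and $\lambda_+=g(t+1/t)+O(1)$, both with imaginary part at most $-\mu/2$. Its spectral projectors are $\pi_\pm=\ket\pm\bra\pm+O(1/g)$, and we extend them by zero outside $N=1$. By Eq.~(\ref{Kk}), for $k=2,3$,
\[
\det K_k=k(k-1)t^2g^2+O(g),\qquad\det(K_2-\lambda_+)=-2g^2+O(g).
\]
The inverses of $K_2$, $K_3$ and $K_2-\lambda_\pm$ are therefore $O(1/g)$. Moreover, $|d_1|=|\lambda_-\lambda_+|\asymp g$ and $|d_2|\asymp g^2$. Since $s=2t^2+O(1/g)$, the terms of order $g^2$ cancel in Eq.~(\ref{M}), and $M=O(g)$.

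\emph{Backward direction.} We use the standard displacement that trades an atomic drive for a cavity drive \cite{Alsing}. In terms of $a'=a+E/g$, Eq.~(\ref{master}) keeps its form, with no control field and with driving amplitude
\[
\Omega'=\Omega_b-CE/g=-\Omega_bd_1/g^2=O(\ep).
\]
The one-photon amplitude of this displaced system is $\alpha'=-A\Omega'/d_1=E/g$. Equation~(\ref{weak}), applied to it, gives $\|a\|=\|a'-\alpha'\|\lesssim\ep^2$. For large $g_0$ the parameter $\ep$ is small, so Eq.~(\ref{star}) gives $\|a^2\|\gtrsim\ep^2$. Together with Theorem~\ref{t1}, this proves both backward statements.

\emph{Forward direction: higher excitations.} Put $\xi=p_2+\ep x$ and $\delta=\ep\xi$. Note that $\xi\lesssim x$ and $\ep^2x\le\delta$. We have $|\pi_+\ket{\psi_1}|=|\lambda_+^{-1}\pi_+V\ket0|\lesssim\ep$. Multiplying Eq.~(\ref{dev}) for $k=1$ by $\pi_+$ and using Eq.~(\ref{stab}), we find
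\begin{equation}
\|\pi_+X_1\|\lesssim\xi,\qquad\|\pi_+\|\lesssim\xi+\ep. \label{upper}
\end{equation}

We next subtract the virtual occupation of the sectors $N=2,3$, in the spirit of a Schrieffer-Wolff transformation \cite{SW}. Define
\begin{gather*}
W_\pm=-(K_2-\lambda_\pm)^{-1}V\pi_\pm,\qquad W=W_-+W_+,\qquad\ket w=K_2^{-1}WV\ket0,\\
Z_2=W+\ket w\bra0,\qquad Z_3=-K_3^{-1}VW_-,\qquad Q=\Pi_{\ge2},\qquad X=Q-Z_2-Z_3 .
\end{gather*}
Then $|W_\pm|\lesssim\ep$ and $|w|,|Z_3|\lesssim\ep^2$. Because $p_1\lesssim x$, we also have $\|Z_2\|\lesssim\ep x$ and $\|Z_3\|\lesssim\ep^2x$. The definitions give
\[
K_2W-WK_1=-V\Pi_1,\qquad K_2\ket w\bra0=WV\Pi_0,\qquad K_3Z_3=-VW_- .
\]
These relations yield the exact equations $XB=QBQX+Y$ and $XL=QLX+J_L$, where
\begin{align*}
Y={}&VW_++V\ket w\bra0+(V+V^\dag-\lambda_-)Z_3-Z_3V\Pi_0-(W+Z_3)V^\dag\Pi_2-\ket w\bra0V^\dag\Pi_1,\\
J_L={}&LZ_3-(W+Z_3)L\Pi_2-\ket w\bra0L\Pi_1 .
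\end{align*}
By Eq.~(\ref{upper}), $\|VW_+\|\lesssim x\ep(\xi+\ep)\lesssim\delta$. The terms containing $\Pi_2$ are $O(\ep p_2)$, and all remaining terms are $O(\ep^2x)$. Hence $\|Y\|,\|J_L\|\lesssim\delta$. The range of $Y$ lies in $2\le N\le4$, and that of $J_L$ in $2\le N\le3$.

Let $q_k=\|\Pi_kX\|$. Then $q_1=0$ and $q_4=p_4\lesssim p_3\lesssim q_3+\delta$. Apply Eq.~(\ref{id}) with both arguments equal to $\Pi_{\ge k}X$, for $k=2,3$. This gives
\[
\sum_L\|L\Pi_{\ge k}X\|^2=2\im(\Pi_kX,V\Pi_{k-1}X)+2\im(\Pi_{\ge k}X,Y)+\sum_L\|L\Pi_{\ge k+1}X+\Pi_{\ge k}J_L\|^2 .
\]
The terms $\|L\Pi_{\ge k+1}X\|^2$ cancel between the two sides. What remains on the left is at least $\mu kq_k^2$, so
\[
q_2^2\lesssim\delta(q_2+q_3+\delta),\qquad q_3^2\lesssim q_2q_3+\delta(q_2+q_3+\delta).
\]
These inequalities imply $q_2+q_3\lesssim\delta$. Hence $p_2\le q_2+\|Z_2\|\lesssim\ep x$. Inserting this into the definitions of $\xi$ and $\delta$, we obtain
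\begin{equation}
\xi\lesssim\ep x,\qquad q_2+p_3\lesssim\ep^2x. \label{high}
\end{equation}

\emph{Forward direction: photon pairs.} The resolvent identity and $\lambda_\pm\pi_\pm\ket{\psi_1}=-\pi_\pm V\ket0$ give $\ket w=\ket{\psi_2}-W\ket{\psi_1}$. Therefore
\[
Z_2=\ket{\psi_2}\bra0+W_-X_1+W_+X_1 .
\]
Equations~(\ref{dark}) and (\ref{tune}) give $E=(2t+1/t)x+O(\ep)$, so
\[
V\bigl(\ket{1g}-t\ket{0e}\bigr)=\sqrt2\,x\ket{2g}+(E-tx)\ket{1e}=\ep\,(K_2-\lambda_-)\ket{1e}+O(\ep).
\]
This is the interference condition, and it shows that $|\bra{2g}W_-|\lesssim\ep/g$. We combine it with $\|X_1\|\lesssim x^2$ and Eqs.~(\ref{ladder}), (\ref{upper}) and (\ref{high}):
\begin{equation}
\|a^2\|\lesssim\|\bra{2g}Z_2\|+q_2+p_3\lesssim|\chi_f|+\frac{\ep x^2}{g}+\ep^2x\lesssim\frac{x^2}{g^2}\Bigl(\frac{|M|}{g}+x\Bigr). \label{pairs}
\end{equation}

\emph{Forward direction: brightness.} Let $u=\bra-\rho\ket-$ and $c=\bra-\rho\ket0$. Equations~(\ref{upper}) and (\ref{high}) give $\|\bra+\|\lesssim\ep$ and $p_0^2=1-u+O(\ep^2)$. With errors measured in $\|\cdot\|$,
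\[
\bra-B=\lambda\bra-+\Omega_-\bra0+O(\ep),\qquad\bra0B=\Omega_-^*\bra-+O(\ep x),\qquad\bra-L=O(\ep x).
\]
Equation~(\ref{id}), applied to the pairs $(\bra-,\bra-)$ and $(\bra0,\bra-)$, becomes
\[
u\im\lambda+\im(\Omega_-c^*)=O(\ep x),\qquad\lambda c+\Omega_-(1-2u)=O(\ep).
\]
Here $\mu/2\le-\im\lambda\le|\lambda|\lesssim1$. Eliminating $c$ gives $u=|\Omega_-|^2/(|\lambda|^2+2|\Omega_-|^2)+O(\ep x)$. Finally,
\[
n_f=\|\bra{1g}\|^2+O(p_2^2)=\frac{u}{1+t^2}+O(\ep x),\qquad\Omega_-=-\frac{2t^2x}{\sqrt{1+t^2}}+O(\ep).
\]
Since $\ep x=x^2/g$, this proves Eq.~(\ref{bright}) and $n_f\asymp x^2$. The bound on $g_f^{(2)}$ follows from Eq.~(\ref{pairs}).
\end{proof}

Theorem~\ref{t2} gives an explicit prescription with $\varphi=0$. The mirrors of Ref.~\cite{Wu26} have $\kappa_1/\kappa=0.1$, so $r_0=3$ and $t=1$. With units restored, the setting and its forward photon number are
\begin{equation}
\Delta_a=\Delta_c=g,\qquad E=3\Omega_f\Bigl(1-\frac{i\gamma}{2g}\Bigr),\qquad n_f=\frac{16\Omega_f^2\,[1+O(\kappa/g)]}{(\kappa+\gamma)^2+64\Omega_f^2}. \label{example}
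\end{equation}
At every fixed input power, $R$ grows as $g^8$ and $I$ as $g^4$. These are the largest exponents that Theorem~\ref{t1} allows. The fixed power can be large enough to bring $n_f$ arbitrarily close to its saturation value $1/4$.

Imposing $M=0$ also makes the dependence on the input power optimal, and this is possible at any coupling. The following theorem is the main result.

\begin{theorem}\label{t3}
Fix $\gamma$, $r_0>1$, $g_{\min}$ and $x_{\max}$, and let $\ell$ be sufficiently large. For every $g\ge g_{\min}$ there are $\Delta_a$, $\Delta_c$ and $\varphi$, independent of $x$, such that $M=0$ and the following holds. With the control (\ref{dark}), the setting lies in the range (\ref{range}), and for all $0<x\le x_{\max}$,
\begin{equation}
n_f\asymp x^2,\qquad g_f^{(2)}\asymp\frac{x^2}{g^4},\qquad n_b\asymp\frac{x^4}{g^4},\qquad g_b^{(2)}\asymp\frac{g^4}{x^4}. \label{four}
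\end{equation}
This one setting attains, up to constant factors, the suprema of both ratios over the detunings, the phase $\varphi$ and the control field. With units restored,
\begin{equation}
\sup R\asymp\frac{g^8}{\kappa^2\Omega_f^6},\qquad\sup I\asymp\frac{g^4}{\kappa^2\Omega_f^2}. \label{main}
\end{equation}
\end{theorem}

\begin{proof}
For given detunings, the roots of $M=0$ are $s_\pm=(C\pm\sqrt{d_2})/A$. We need a root with $|1+s|=r_0$, and we then set $\varphi=\arg(1+s)$.

For large $g$, take $\Delta_c=\tau g$ and $\Delta_a=g/\tau$ with $\tau\in[t/2,2t]$. Then $d_2=\tau^2g^2+O(g)$. One root is continuous in $\tau$ and equals $2\tau^2+O(1/g)$. The intermediate value theorem gives $\tau=t+O(1/g)$ with $|1+s|=r_0$, and then $\varphi=O(1/g)$. Thus Eq.~(\ref{tune}) holds with $M=0$. Theorems~\ref{t1} and \ref{t2} give Eq.~(\ref{four}) for $g\ge g_0$.

For $g_{\min}\le g\le g_0$, consider $\max_\pm|1+s_\pm|$, which is continuous in the two detunings. It tends to $1$ as $\Delta_a\to\infty$ at $\Delta_c=0$. It tends to infinity as $\Delta_c\to\infty$ at $\Delta_a=0$, because $s_++s_-=2C/A$. Both limits are uniform on this interval of $g$. The value $r_0$ is therefore taken at uniformly bounded detunings.

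At these detunings, $|s|\ge r_0-1$, so Eq.~(\ref{fb}) gives $|\alpha_f|\asymp x$, $|\chi_b|\asymp x^2$ and $\alpha_b=\chi_f=0$. For $x$ below a constant $x_0$, Eq.~(\ref{weak}) yields
\[
\|a\|_f\asymp x,\qquad\|a^2\|_f\lesssim x^3,\qquad\|a\|_b\lesssim x^2,\qquad\|a^2\|_b\asymp x^2 .
\]
With Theorem~\ref{t1}, these imply Eq.~(\ref{four}). For $x_0\le x\le x_{\max}$ we have $\ep\asymp x\asymp1$, and Eq.~(\ref{four}) follows from Theorem~\ref{t1} alone.

In all cases $|\Delta_a|/g$, $|\Delta_c|/g$ and $|E|/x$ are uniformly bounded, which fixes $\ell$. Equation~(\ref{main}) follows from Eq.~(\ref{four}) and Theorem~\ref{t1}.
\end{proof}

The phase offset can be avoided by matching the mirrors to the atom. Suppose that the real number $s=r_0-1$ satisfies $\gamma s(2s-1)=2\kappa(2s+1)$. For $\gamma/\kappa=0.7$ this means $\kappa_1/\kappa\approx0.043$. For $g^2\ge s\gamma^2/8$, choose
\begin{equation}
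\varphi=0,\qquad\Delta_a=\sqrt{2g^2/s-\gamma^2/4},\qquad\Delta_c=s\Delta_a/2 .
\end{equation}
Then $g^2/A=sA^*/2$, and the real and imaginary parts of $M/A=s^2A+sA^*/2-(2s+1)C$ both vanish. This family also satisfies Eq.~(\ref{tune}). The proof of Theorem~\ref{t3} therefore gives Eq.~(\ref{four}) for it, within the phase convention of Ref.~\cite{Wu26}.

We now compare the two schemes. As $x\to0$, the control conditions of Ref.~\cite{Wu26} reduce to $\chi_f=0$, and they generically leave $\alpha_b\ne0$. By Eq.~(\ref{weak}), $g_b^{(2)}$ then tends to the finite value $|\chi_b|^2/|\alpha_b|^4$. Theorem~\ref{t1} limits their ratio to $R=O(x^{-2})$, whereas Eq.~(\ref{main}) gives $x^{-6}$.

The size of the gain follows from the leading term of $n_b$. Under Eq.~(\ref{dark}), the backward amplitudes are $\beta=-\Omega_b/g$ and $\chi'=\zeta\beta^2$, with $\zeta=gC/d_2$. For $\tilde\sigma=\sigma-\beta$, Eq.~(\ref{eom}) gives
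\[
\D a=Ca+g\tilde\sigma,\qquad\D\tilde\sigma=A\tilde\sigma+ga-2\sigma^\dag\sigma(ga+E).
\]
Write $n_b=\nu|\beta|^4$, $\|\tilde\sigma\|^2=\nu'|\beta|^4$ and $(a,\tilde\sigma)=\nu''|\beta|^4$. Apply Eq.~(\ref{sym}) to the three pairs formed from $a$ and $\tilde\sigma$, and evaluate the nonlinear term with Eq.~(\ref{weak}). At fixed $g$, up to errors $O(x)$,
\begin{equation}
\nu=2g\im\nu'',\qquad\nu+\gamma\nu'=4\im(g\zeta-A),\qquad(A-C^*)\nu''=g(\nu'-\nu)+2\zeta^*(g\zeta-A). \label{lyap}
\end{equation}
The leading backward correlation is $g_b^{(2)}\simeq g^8/(\nu^2|d_2|^2|\Omega_b|^4)$.

The main operating point of Ref.~\cite{Wu26} has $g=1.1$, $\gamma=0.7$, $\Delta_c=0.9$, $\Delta_a\approx1.027$, $x^2=4\times10^{-5}$ and $gE/x\approx2.884-1.753i$. We keep all these values, so the forward state is unchanged, and change only $r$ so that Eq.~(\ref{dark}) holds. This requires $r_0\approx3.11$, or $\kappa_1/\kappa\approx0.094$, and $\varphi\approx-12.5^\circ$. The input flux rises by 7\% to keep $x$ fixed. Equation~(\ref{lyap}) gives $\nu\approx2.23$, and the leading-order values are as follows.
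\begin{center}
\begin{tabular}{lccc}
\hline
 & $n_f$ & $g_b^{(2)}$ & $10\log_{10}I$\\
\hline
$r=3$ (Ref.~\cite{Wu26})\quad & $2.4\times10^{-4}$\quad & $1.8\times10^{2}$\quad & 20 dB\\
$r$ from Eq.~(\ref{dark}) & $2.4\times10^{-4}$\quad & $9.6\times10^{5}$\quad & 40 dB\\
\hline
\end{tabular}
\end{center}
The ratio $\eta$ rises by 37 dB at the same forward photon number and purity. With the value $g_f^{(2)}\sim10^{-4}$ reported in Ref.~\cite{Wu26}, it goes from roughly 60 dB to roughly 100 dB. These figures are evaluations of the leading terms and do not include the finite-$x$ corrections.

The scheme uses the same lasers and correlation measurement as Ref.~\cite{Wu26}. Equation~(\ref{dark}) does not contain $\Delta_c$, so Theorem~\ref{t2} tolerates a cavity drift of order $\kappa$ with both lasers unchanged. The control field must be more accurate. An error $\delta E$ produces $\alpha_b=g\,\delta E/d_1$, so keeping $n_b\lesssim\ep^4$ calls for a relative accuracy of order $\kappa\Omega_f/g^2$. As in Ref.~\cite{Wu26}, the nonreciprocity refers to inputs of a set power that are phase locked to the control, and the model omits dephasing and thermal photons.

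The optimality statements concern scaling within the range (\ref{range}), and we have not determined the best prefactors. The constants in Theorem~\ref{t1} depend on $\ell$. The theorem therefore does not constrain the limit of unbounded $|\Delta_c|/g$ and $|E|/\Omega$, toward which Ref.~\cite{Qiao} finds very small forward correlations at low photon number.

\section{Conclusion}\label{sec4}
In an asymmetric cavity with one driven atom, the forward two-photon amplitude and the backward one-photon amplitude can be cancelled together, at any coupling and any mirror asymmetry. One such setting attains, up to constant factors, the limits on forward brightness, forward antibunching, backward extinction and backward bunching in the operating range. At fixed $\gamma/\kappa$, the nonreciprocal ratio scales as the fourth power of the cooperativity $4g^2/\kappa\gamma$ divided by the cube of the input flux. The law holds from weak driving to saturation, so strong nonreciprocal PB is compatible with a forward photon flux of order $\kappa$.

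\end{document}
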